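# Where the first exceptional time of dynamical percolation differs from the Incipient Infinite Cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammond, Pete and Schramm proved that, in critical planar dynamical percolation, the configuration at the first time when the origin percolates does not have the law of Kesten's Incipient Infinite Cluster. We determine exactly where in the lattice the two laws can be told apart. On every set of sites they are either mutually singular or mutually absolutely continuous, and a Wiener-type series decides which. They are singular precisely on the sets where the Incipient Infinite Cluster is singular to ordinary critical percolation, and an increasing event then separates them. On the triangular lattice, they are singular in the cusp $|x_2|\le x_1(\log x_1)^{-a}$ when $a<2/3$ and equivalent when $a>2/3$.

## 1 Introduction

**Critical percolation** in the plane has no infinite cluster, but there are natural ways to make one appear. Let $\mathbb P$ be site percolation of density $1/2$ on the triangular lattice $\mathbb T$; see [Wer09] for background. The first way is by conditioning, and is due to Kesten [Kes86].

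**Definition 1.1.** The **Incipient Infinite Cluster** is the law $\mathsf{IIC}=\lim_{R\to\infty}\mathbb P(\cdot\mid 0\leftrightarrow R)$, where $0\leftrightarrow R$ means that an open path leads from the origin to distance $R$. For a finite set $W$, we write $M_W$ for the density of $\mathsf{IIC}$ with respect to $\mathbb P$ on the sites of $W$.

The second way is to wait. In **dynamical percolation** [HäPS97], the initial configuration $\omega_0$ has law $\mathbb P$ and the sites are resampled independently at rate one. Schramm and Steif [SS10] found **exceptional times** at which the origin percolates. Garban, Pete and Schramm [GPS10] computed their dimension, and proved that they also exist on $\mathbb Z^2$. Hammond, Pete and Schramm [HPS15] constructed a local time on these times, and showed that sampling from it produces $\mathsf{IIC}$.

### 1.1 The first exceptional time, seen on a set of sites

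**Definition 1.2.** Let $\tau$ be the first exceptional time, and let $\mathsf{FETIC}$ be the law of $\omega_\tau$.

Theorem 1.3 of [HPS15] states that $\mathsf{FETIC}\ne\mathsf{IIC}$, and we know of no stronger published comparison. Conjecture 1.4 there predicts that the two laws are singular, as $\mathsf{IIC}$ and invasion percolation are [DSV09]. That statement is the case $S=\mathbb T$ of the theorem below, which decides the question on every set $S$.

A subscript $S$ on a law denotes its restriction to $S$. With $|x|$ the graph distance to the origin, put
$$S_k=\{x\in S:2^{k-1}<|x|\le 2^{k+2}\},\qquad \Sigma(S)=\sum_{k\ge2}\operatorname{Var}_{\mathbb P}(M_{S_k}).$$

**Theorem 1.3.** *Let $S$ be any set of sites.*

**(a)** *If $\Sigma(S)=\infty$, then some increasing event determined by $S$ has probability one under $\mathsf{IIC}$, and probability zero under both $\mathsf{FETIC}$ and $\mathbb P$.*

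**(b)** *If $\Sigma(S)<\infty$, then $\mathsf{FETIC}_S$ and $\mathsf{IIC}_S$ are mutually absolutely continuous, and both have square-integrable densities with respect to $\mathbb P_S$.*

*In particular, $\mathsf{FETIC}_S\perp\mathsf{IIC}_S$ if and only if $\mathbb P_S\perp\mathsf{IIC}_S$.*

The criterion involves no dynamics, and can be evaluated using the four-arm probability $\alpha_4$.

**Corollary 1.4.** **(i)** *Let $S$ be a union of balls $B(z_k,s_k)$, $k\ge4$, with $|z_k|=2^k$ and $1\le s_k\le2^{k-4}$. The two laws are singular on $S$ if and only if $\sum_k\alpha_4(s_k,2^k)^2=\infty$. In particular, they are singular in every cone of positive angle.*

**(ii)** *On the sites of $\mathbb T$ in the cusp $\{x_1\ge3,\ |x_2|\le x_1(\log x_1)^{-a}\}$, the two laws are singular if $a<2/3$ and mutually absolutely continuous if $a>2/3$.*

Question 1.5 of [HPS15] asks whether $\mathsf{IIC}$ stochastically dominates $\mathsf{FETIC}$. We do not settle this, but we obtain a local version.

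**Corollary 1.5.** *As $|x|\to\infty$,*
$$0\le\mathsf{FETIC}(x\text{ open})-\tfrac12=o\big(\mathsf{IIC}(x\text{ open})-\tfrac12\big).$$
*For each $m$ there is an $r$ such that $\mathsf{IIC}_W$ dominates $\mathsf{FETIC}_W$ for every set $W$ of $m$ sites outside $B(0,r)$.*

### 1.2 Structure of the paper

Section 2 shows that, before $\tau$, the origin makes few failed attempts at percolation on each scale. Section 3 expresses $\Sigma(S)$ through four-arm events. Sections 4 and 5 prove parts (a) and (b) of the theorem. Both rest on one bound for the influence of a site on the mean waiting time. The use of potential theory in this problem was proposed by Sznitman, as recorded in [HPS15]. Section 6 proves the corollaries.

Exact exponents are used only in Corollary 1.4(ii). Every other input is also known for bond percolation on $\mathbb Z^2$, where the proofs apply with edges in place of sites and dual paths in place of closed paths.

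### 1.3 Notation and percolation background

We identify events with their indicators. Positive constants $c,C$ may change from line to line. Balls $B(x,r)$ are taken in the graph metric.

The event $\mathcal A_1(x;r,R)$ is that an open path crosses $B(x,R)\setminus B(x,r)$. The event $\mathcal A_4(x;r,R)$ is that four paths of alternating colours cross it, or equivalently that two distinct open clusters of this annulus do. Both events are sure if $r\ge R$. Their probabilities are $\alpha_i(r,R)$, and $\alpha_i(R)=\alpha_i(0,R)$. Set $\epsilon(r)=1/(r^2\alpha_4(r))$ and, for $k\ge1$,
$$B_k=B(0,2^k),\quad O_k=\{0\leftrightarrow2^k\},\quad \pi_k=\mathbb P(O_k),\quad \epsilon_k=\epsilon(2^k),\quad \Lambda_k=\pi_k/\epsilon_k .$$
For $-5\le k\le0$, let $B_k$ be empty, let $O_k$ be sure, and let $\pi_k=\epsilon_k=\Lambda_k=1$. Write $\mathcal E_k=\{t\ge0:\omega_t\in O_k\}$ and $\tau_k=\inf\mathcal E_k$. The trajectories of the sites in $B_k$ generate the $\sigma$-field $\mathcal F_k$.

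We use RSW estimates freely, as well as the FKG inequality, which also holds for events of the whole trajectory [HPS15, Lemma 1.9].

**Arm estimates.** For $i\in\{1,4\}$ and $r_1\le r_2\le r_3$, we have $\alpha_i(r_1,r_3)\asymp\alpha_i(r_1,r_2)\alpha_i(r_2,r_3)$ [Kes87, Nol08]. There is $\eta\in(0,1/2)$ such that, for $1\le r\le R$,
$$\alpha_1(r,R)\le C(r/R)^\eta,\quad \alpha_4(r,R)\le C(r/R)^{1+\eta},\quad \alpha_1(r,R)\alpha_4(r,R)\ge c(r/R)^{2-\eta}.\tag{1.1}$$
The last two bounds are in the appendices of [SSG11] and [GPS10]. Hence, for $r\le R$ and $j\le k$,
$$c(R/r)^\eta\le\epsilon(r)/\epsilon(R)\le CR/r,\qquad \Lambda_k/\Lambda_j\ge c2^{\eta(k-j)}.\tag{1.2}$$
In a half-plane, two and three alternating arms have probabilities $O(r/R)$ and $O((r/R)^2)$ [Wer09].

**Separation of arms** ([Kes87], [Nol08, Section 4]). Let $\delta>0$. Outside an event of probability at most $\delta$, determined in $B(x,4r)\setminus B(x,r/2)$, the following holds. Any four alternating crossings of $B(x,2r)\setminus B(x,r)$ can be rerouted, keeping their inner ends, so that their outer ends are well separated, with a quality depending only on $\delta$. Such arms can be prolonged along disjoint macroscopic corridors at a cost $c_\delta$, by RSW and the FKG inequality for locally monotone events.

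**The near-critical window** [Kes87]. With probability at least $c$, some circuit around $B_k$ in $B_{k+1}$ stays open throughout a given time interval of length $\epsilon_k$. The same holds for closed circuits.

**Decorrelation** [TV23, Theorem 1.4]. For $t\ge C\epsilon(r)$,
$$\mathbb P\big(\omega_0,\omega_t\in\mathcal A_4(x;r,R)\big)\le C\alpha_4(r,R)^2.\tag{1.3}$$

**The first exceptional time.** Almost surely, $0<\tau<\infty$, the origin percolates at time $\tau$, no site is updated at that time, and $\tau_k\uparrow\tau$ [HPS15, Sections 1.1 and 4.1, Lemma 2.3].

### 1.4 Fourier analysis of a partly observed configuration

Let $\omega^y$ be $\omega$ with $y$ flipped. Let $\nabla_xf$ be the value of $f$ with $x$ open minus its value with $x$ closed. The dynamics has generator $\mathcal Lf=\frac12\sum_y(f(\omega^y)-f(\omega))$ and semigroup $P_t$. Put $G=(1-\mathcal L)^{-1}=\int_0^\infty e^{-t}P_t\,dt$. The Fourier expansion gives $\nabla_x\mathcal L=(\mathcal L-1)\nabla_x$ and
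$$-\mathbb E(f\mathcal Lg)=\tfrac14\sum_x\mathbb E(\nabla_xf\,\nabla_xg),\qquad \operatorname{Cov}(f,g)=\tfrac14\sum_x\mathbb E(\nabla_xf\,G\nabla_xg).\tag{1.4}$$

Write $\bar f=\mathbb E(f\mid S)$ for the conditional expectation given the sites of $S$. Following [GPS10] and [TV23], define
$$\|f\|_{S,t}^2=\mathbb E(\bar f\,P_t\bar f)=\mathbb E\big(f(\omega)f(\omega')\big),\qquad \|f\|_S=\|f\|_{S,0}.$$
Here $\omega'$ is obtained from $\omega$ by running the dynamics for time $t$ on $S$ and resampling all other sites.

This seminorm increases with $S$, decreases with $t$, and lies between $|\mathbb Ef|$ and $\|f\|_2$. It is monotone on nonnegative functions, and multiplicative for functions of disjoint sets of sites. For $i\in\{1,4\}$, uniformly in $S$ and $t$,
$$\|\mathcal A_i(x;r_1,r_2)\|_{S,t}\,\|\mathcal A_i(x;r_2,r_3)\|_{S,t}\le C\|\mathcal A_i(x;r_1,r_3)\|_{S,t}.\tag{1.5}$$
For $t=0$ this is [GPS10, Proposition 5.9]. For general $t$, average over the set of resampled sites, as in [TV23, Section 4]. By (1.5), dropping the arm requirement in an annulus of bounded ratio changes the seminorm by a bounded factor.

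Finally, if $U\ge0$ depends only on $B_j$ and $\mathbb E(Z^2\mid B_j)\le\sigma^2$, then
$$\|UZ\|_S\le\sigma\|U\|_S.\tag{1.6}$$
To see this, condition on both $\omega$ and $\omega'$ in $B_j$ and apply Cauchy–Schwarz.

## 2 Failed attempts at percolation

The sets $\mathcal E_k$, measured in units of $\epsilon_k$, behave like the generations of a supercritical branching process. We show that a large generation is very unlikely to die out. Throughout, $p\ge2$, the set $F\subset[0,\infty)$ has finite Lebesgue measure $|F|$, and $F(g)=\int_Fg(\omega_t)\,dt$.

### 2.1 Concentration of occupation times

**Lemma 2.1 (One annulus).** *There is a constant $C_0$ with the following property. Given $i\in\{1,4\}$, $L\ge8$ and $p$, there is $K$ such that*
$$\|F(\mathcal A_i(z;r,Lr))\|_p\le C_0\,\alpha_i(r,Lr)\,m$$
*whenever $r\ge K$ and $m\ge\max\{|F|,K\epsilon(r)\}$.*

**Proof.** Enlarge $F$ so that $|F|=m$. Let $1/\delta$ be a large integer and $d=\delta r$. The events $E_h=\mathcal A_i(z;r+hd,Lr-hd)$, $0\le h\le1/\delta$, increase, so $\mathbb P(E_{h+1}\setminus E_h)\le\delta$ for some $h$. Let $g=E_h$, and let $A$ be the annulus of $E_{h+1}$. Then $g\ge\mathcal A_i(z;r,Lr)$ and $\mathbb Eg\le C\alpha_i(r,Lr)$. The Fourier weight of $g$ on sets not contained in $A$ is $\|g-\mathbb E(g\mid A)\|_2^2\le\delta$.

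Cover $A$ by $O((Lr/s)^2)$ balls $Q=B(v,s)$ with $v\in A$ and $s<d/2$. The part of the Fourier expansion of $g$ on sets meeting $Q$ is $g-\mathbb E(g\mid Q^c)$. Its absolute value is at most $\mathcal A_4(v;s,d/2)$. For $t\ge C\epsilon(s)$, (1.1) and (1.3) therefore give
$$\operatorname{Cov}(g(\omega_0),g(\omega_t))\le\delta+C(Lr/s)^2(s/d)^{2+2\eta}\le2\delta,$$
provided that $s/r$ is a small enough constant.

For large $K$, the variable $F(g)/m\in[0,1]$ thus has variance at most $2\delta+C\epsilon(s)/m\le3\delta$. Its $L^p$ norm is at most $\mathbb Eg+(3\delta)^{1/p}$. Since $\alpha_i(r,Lr)\ge cL^{-2}$, a small $\delta=\delta(L,p)$ completes the proof. ∎

**Lemma 2.2 (Many annuli).** *Let $\gamma=\eta/2$. If $1\le s\le d\le r$ and $m\ge\max\{|F|,\epsilon(s)(r/s)^2\}$, then*
$$\big\|F\big(\mathcal A_4(z;s,d)\,\mathcal A_1(z;d,r)\big)\big\|_p\le C_p\,m\,(s/d)(s/r)^\gamma.$$

**Proof.** Fix $L$ so that $2C_0\alpha_4(\rho,L\rho)\le L^{-1-\gamma}$ and $2C_0\alpha_1(\rho,L\rho)\le L^{-\gamma}$ for all $\rho\ge1$. Between radii $s$ and $d$, and between $d$ and $r$, fit as many disjoint annuli of ratio $L$ and inner radius at least $K$ as possible. Give the $h$th annulus the weight $\lambda_h=L^{-1-\gamma}$ in the first range, and $\lambda_h=L^{-\gamma}$ in the second.

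Let $F_h$ be the set of times in $F$ at which the first $h$ annuli carry their arms. Put $m_h=K'm\lambda_1\cdots\lambda_h$, so that $m_h\ge K'\epsilon(s)$. If $K'$ is a large multiple of $K$, then Lemma 2.1 applies to the $h$th annulus, conditionally on $F_{h-1}$, with $|F_{h-1}|+m_{h-1}$ in the role of $m$. Induction gives $\||F_h|\|_p\le m_h$, which proves the claim. ∎

To avoid boundary effects, we average over radii. A **smoothed indicator of level $n$** is a function $\chi\le O_n$ of one of two kinds.

- The function $\chi_n$ is the average of $\{0\leftrightarrow R\}$ over the integers $R\in(2^n,2^{n+1}]$, with $\chi_n=1$ for $n\le0$. Thus $O_{n+1}\le\chi_n\le O_n$. The scales $-2,\dots,n$ are called *admissible* for it.
- For $|x|>64$, define $k=k(x)$ by $2^{k+1}<|x|\le2^{k+2}$, and let $D_x=B(x,2^{k-1})$. For $n\ge k+3$, the function $\chi_{n,x}$ is the average of $\{0\leftrightarrow R\text{ avoiding }B(x,\rho)\}$ over the same $R$ and the integers $\rho\in(2^{k-1},2^k]$. It does not depend on $D_x$. The scales $-2,\dots,k(x)$ are admissible for it.

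**Lemma 2.3 (One scale).** *Let $\kappa=\gamma/4$, let $\chi$ have level $n\ge i$, and put*
$$\Delta_i=\frac{\pi_i}{\pi_n}\big(\mathbb E(\chi\mid B_{i+1})-\mathbb E(\chi\mid B_i)\big).$$
*If $F$ is $\mathcal F_{i-1}$-measurable, then, conditionally on $\mathcal F_{i-1}$,*
$$\|F(\Delta_i)\|_p\le C_p\,\epsilon_i\,(1+|F|/\epsilon_i)^{1-\kappa}.$$

**Proof.** Put $r=2^i$ and $\ell=1+|F|/\epsilon_i$. Quasi-multiplicativity gives $|\Delta_i|\le CO_i$, so we may assume that $\ell$ is large. We may also assume $i\ge0$, as otherwise $\Delta_i=0$. Note that $F(\Delta_i)$ is centred given $\mathcal F_i$.

*Suppose first that $\ell\le r^3$.* Let $s=r\ell^{-1/3}$. Partition $B_{i+1}\setminus B_i$ into $O((r/s)^2)$ cells, each inside a ball $B(z,s)$ centred in this annulus. We claim that changing one cell changes $\chi$ by at most
$$C\,\mathcal A_1(0;4r,2^n)\sum_d\frac dr\,\mathcal A_4(z;s,d)\,\mathcal A_1(z;d,r/4),\tag{2.1}$$
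where $d$ runs over $s,2s,4s,\dots$ up to $r/4$.

Indeed, if the cell matters for some $(R,\rho)$, then the one-arm events in (2.1) occur. Take the largest $d$ for which the four-arm event occurs. If $d>r/8$, the claim is clear. Otherwise, the cell can matter for $(R,\rho)$ only when $B(z,2d)$ meets the boundary of $B(0,R)$ or of $B(x,\rho)$. This happens for a fraction $O(d/r)$ of the pairs, because $2^n\ge r$, and because the second possibility forces $2^{k(x)}\ge cr$.

The ball $B(z,r/4)$ lies in $B_{i+2}\setminus B_{i-1}$. The first event in (2.1) is independent of $B_{i+2}$ and has probability $O(\pi_n/\pi_i)$. By (1.2), Lemma 2.2 applies with $m=C\ell\epsilon_i$. Together with Jensen's inequality, it shows that resampling the trajectory of one cell changes $F(\Delta_i)$ by at most $C_p\ell\epsilon_i(s/r)^{1+\gamma}\log(r/s)$ in $L^p$.

Now reveal the cells one at a time. Burkholder's inequality bounds $\|F(\Delta_i)\|_p^2$ by $C_p$ times the sum of the squares of these norms. Hence $\|F(\Delta_i)\|_p\le C_p\ell\epsilon_i(s/r)^\gamma\log(r/s)$, which suffices.

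*Suppose next that $\ell>r^3$.* Given $\mathcal F_i$, reveal the process in $B_{i+1}\setminus B_i$ up to times $h=0,1,2,\dots$. All its sites are resampled during $[h,t]$, except with probability $Cr^2e^{h-t}$. The $h$th martingale difference is thus bounded by
$$d_h=C\int_{F\cap[h-1,\infty)}\min\{1,r^2e^{h-t}\}\,dt.$$
We have $d_h\le C(1+i)$ and $\sum_hd_h\le C(1+i)|F|$. So $\|F(\Delta_i)\|_p\le C_p(1+i)|F|^{1/2}$. This is at most $C_p\epsilon_i\ell^{3/4}$, because $1/\epsilon_i\le Cr\le C\ell^{1/3}$. ∎

**Lemma 2.4 (Large generations survive).** *Let $\chi$ have level $n$, and let $j+3$ be admissible. Let $F\subset\mathcal E_j$ be $\mathcal F_j$-measurable, with $|F|\le\ell\epsilon_j$ and $\ell\ge1$. Then*
$$\frac{\Lambda_j}{\pi_n}F(\chi)\ge c\,\frac{|F\cap\mathcal E_{j+3}|}{\epsilon_{j+3}}-Y,$$
*where $\|Y\|_p\le C_p\ell^{1-\kappa}$ conditionally on $\mathcal F_j$.*

**Proof.** Condition on $\mathcal F_j$. Put $z_i=|F\cap\mathcal E_i|/\epsilon_i$, $\ell_i=\ell\Lambda_i/\Lambda_j$, and $\Theta=\max_{j\le i\le n+1}\|1+z_i\|_p/\ell_i<\infty$. For a smoothed indicator $\chi'$ of level $n'\in[j+1,n]$, set
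$$Y(\chi')=\frac{\Lambda_j}{\pi_{n'}}F\big(\chi'-\mathbb E(\chi'\mid B_{j+1})\big).$$
Write this as a sum of increments over $j<i\le n'$, and apply Lemma 2.3 to the sets $F\cap\mathcal E_{i-1}$. By (1.2),
$$\|Y(\chi')\|_p\le C_p\sum_{i>j}\frac{\ell}{\ell_i}(\Theta\ell_i)^{1-\kappa}\le C_p(\Theta\ell)^{1-\kappa}.$$

For $j<i\le n$, we have $O_{i+1}\le\chi_i$ and $\mathbb E(\chi_i\mid B_{j+1})\le C\pi_i/\pi_j$. Hence $z_{i+1}\le C(\ell_i/\ell)(\ell+|Y(\chi_i)|)$. Also $z_j,z_{j+1}\le C\ell$. It follows that $\Theta\le C+C_p\Theta^{1-\kappa}$, so $\Theta\le C_p$.

Finally, RSW and FKG give
$$\mathbb E(\chi\mid B_{j+1})/\pi_n\ge c\,\mathbb P(O_{j+2}\mid B_{j+1})/\pi_{j+2}\ge c\,\mathbb E(\chi_{j+2}\mid B_{j+1})/\pi_{j+2}.$$
Here one glues through an open circuit in $B_{j+2}\setminus B_{j+1}$ and, for $\chi_{n,x}$, steers the outer arm around $B(x,2^{k(x)})$. Integrate over $F$, use $\chi_{j+2}\ge O_{j+3}$, and take $Y=|Y(\chi)|+c|Y(\chi_{j+2})|$. ∎

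### 2.2 Comparison with inner clocks

Define $y_j(t)=|\mathcal E_j\cap[0,t]|/\epsilon_j$ and $\theta_{j,\ell}=\inf\{t:y_j(t)\ge\ell\}$. The time $\theta_{j,\ell}$ is $\mathcal F_j$-measurable.

**Proposition 2.5.** *Let $\chi$ have level $n$, and let $k$ be admissible. Let $T$ be a finite random time with $\int_0^T\chi(\omega_t)\,dt\le\lambda\epsilon_n$. Then the probability space is covered by events $\mathcal B_{j,\ell}$, indexed by $-5\le j\le k-3$ and powers of two $\ell\ge\max\{1,c2^{k-j}\}$, such that $T\le\theta_{j,\ell}$ on $\mathcal B_{j,\ell}$ and, for every $p$,*
$$\mathbb P(\mathcal B_{j,\ell}\mid\mathcal F_j)\le C_p\,\ell^{-p}(1+\lambda\Lambda_k/\Lambda_n)^p.$$

**Proof.** Among $i=k,k-3,\dots$ with $i\ge-2$, choose one maximizing $2^i(1+y_i(T))$, and let $j=i-3$. Then
$$1+y_j(T)\le8(1+y_{j+3}(T)),\qquad 1+y_{j+3}(T)\ge2^{k-j-3}.$$
(For the smallest $i$, the first inequality holds because $y_j=y_i$.) Let $\ell$ be the power of two with $\ell/2<1+y_j(T)\le\ell$. Since $y_{j+3}\le Cy_j$, we have $\ell\ge c2^{k-j}$. Let $\mathcal B_{j,\ell}$ be the event that this procedure returns $(j,\ell)$. On it, $T\le\theta_{j,\ell}$.

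For integers $0\le h<\ell$, let $Y_h$ be the variable of Lemma 2.4 for $F=\mathcal E_j\cap[0,\theta_{j,h}]$. On $\mathcal B_{j,\ell}$, the choice $h=\lfloor y_j(T)\rfloor$ gives $F\subset[0,T]$ and $|F\cap\mathcal E_{j+3}|/\epsilon_{j+3}\ge\ell/16-C$. Hence $Y_h\ge c\ell-C(1+\lambda\Lambda_k/\Lambda_n)$.

If $\ell$ exceeds a large multiple of $1+\lambda\Lambda_k/\Lambda_n$, this forces $\max_hY_h\ge c\ell/2$. That event has conditional probability at most $C_{p'}\ell^{1-\kappa p'}$ for every $p'$. For smaller $\ell$, the asserted bound is trivial. ∎

For each $\ell$, only $O(1+\log\ell)$ values of $j$ occur, so the sums over $(j,\ell)$ below converge once $p$ is large.

Let $\xi$ be an independent exponential variable of mean one. Let $T^\chi$ be the time at which $\int_0^t\chi(\omega_s)\,ds$ reaches $\xi\epsilon_n$. Conditioning on $\xi$ shows that Proposition 2.5 holds for $T^\chi$, with the bound $C_p\ell^{-p}$.

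### 2.3 Counting the attempts

**Lemma 2.6 (Pivotals).** *Let $E$ be either $\mathcal A_4(x;0,2^k)$, or $O_k$ with $x=0$. Let $R_1=B(x,2)$, and let $R_i=B(x,2^i)\setminus B(x,2^{i-1})$ for $2\le i\le k$. For $y\in R_i$ there is an event $\mathcal P_y$, determined by $B(y,2^{i-3})\setminus\{y\}$, which occurs whenever $y$ is pivotal for $E$. Moreover, $\Pi_i=\sum_{y\in R_i}\mathcal P_y$ satisfies $\|\Pi_i\|_p\le C_p/\epsilon_i$.*

**Proof.** For $i\le4$, take the sure event. Otherwise put $r=2^{i-3}$ and $d_y=2^k-|y-x|$. Let $\mathcal P_y$ require four arms from $y$ to distance $\min\{d_y,r\}$. If $d_y<r$, let it also require an open and a closed arm in $B(x,2^k)$ from $B(y,d_y)$ to distance $r$ from $y$.

A pivotal site clearly has the four arms and the open arm. If the closed arm were missing, an open path ending on the boundary of $B(x,2^k)$ would separate $y$ from $x$, and $y$ would be irrelevant.

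Put $\varpi_y(\rho)=\alpha_4(\min\{\rho,d_y\})\min\{1,(d_y+1)/\rho\}$, with $\varpi_y(0)=1$. For an integer $p$ and sites $y_1,\dots,y_p\in R_i$, let $\rho_m$ be the smaller of $r$ and the distance from $y_m$ to the preceding sites. From $B(y_m,\rho_m/4)$ remove, for each $l>m$, the shell of radii between $\frac12|y_l-y_m|$ and $2|y_l-y_m|$. The remaining regions are disjoint. Quasi-multiplicativity and the half-plane two-arm bound give
$$\mathbb P\Big(\bigcap_m\mathcal P_{y_m}\Big)\le C_p\prod_m\varpi_{y_m}(\rho_m).$$
By (1.1), the sum of $\varpi_y(\rho)$ over a ball of radius $2\rho$ is $O(\rho^2\alpha_4(\rho))$. Sum over $y_p,\dots,y_1$ in turn, grouping distances dyadically. By (1.2), each sum contributes at most $C_p/\epsilon_i$. ∎

Let $\mathcal N_k$ be $1+y_k(T^\chi)$ plus the number of entrances into $O_k$ during $(0,T^\chi]$. Call the intervals $[h\epsilon_k,(h+1)\epsilon_k)$, $h\in\mathbb N$, **$k$-intervals**. At most $2\mathcal N_k$ of them meet $\mathcal E_k\cap[0,T^\chi]$.

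**Proposition 2.7 (Few attempts, short delay).** *Uniformly in $\chi$ and in admissible $k\ge1$,*
$$\|\mathcal N_k\|_{3/2}\le C,\qquad\text{and}\qquad \mathbb P(T^\chi-\tau_k>L\epsilon_k)\to0\ \text{ as }L\to\infty.$$

**Proof.** On $\mathcal B_{j,\ell}$ we have $y_k(T^\chi)\le\ell\epsilon_j/\epsilon_k\le C\ell^2$. So $y_k(T^\chi)$ has bounded moments. The same argument at scale $0$ gives $\mathbb ET^\chi\le C$.

At an entrance caused by $y\in R_i$, the events $O_{i-2}$, $\mathcal P_y$ and $\mathcal A_1(0;2^{i+1},2^k)$ all occur. Apply Proposition 2.5 at scale $i-2$. On $\mathcal B_{j,\ell}$, the number of such entrances is at most the number $X$ of flips of sites $y\in R_i$, during $\mathcal E_j\cap[0,\theta_{j,\ell}]$, at which the last two events occur.

Given $\mathcal F_j$, the compensator of $X$ has $L^2$ norm at most
$$\ell\epsilon_j\|\Pi_i\|_2\,\alpha_1(2^{i+1},2^k)^{1/2}\le C\ell^22^{-\eta(k-i)/2}.$$
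The compensated count has variance equal to the mean of $X$. Thus $\|X\|_2\le C\ell^22^{-\eta(k-i)/4}$. By Hölder, $\|X\mathcal B_{j,\ell}\|_{3/2}\le\|X\|_2\,\mathbb P(\mathcal B_{j,\ell})^{1/6}$. Summing over $i,j,\ell$ proves the first claim.

For the second claim, fix large integers $\ell$ and $m$. For $k\le m$, the claim follows from $\mathbb ET^\chi\le C$. For $k>m$, let $t_h$ be the right endpoint of the $h$th $(k-m)$-interval that meets $\mathcal E_{k-m}$. If $T^\chi-\tau_k>\epsilon_{k-m}$, then $\tau_k<t_h\le T^\chi$ for some $h\le2\mathcal N_{k-m}$.

For fixed $h$, call $j\in[k-m,k)$ *light* if at most $\ell$ of the $j$-intervals meet $\mathcal E_j\cap[0,t_h)$. This is decided by $\mathcal F_j$. If $j$ is light, then with conditional probability at least $c^\ell$ each of these intervals has a closed circuit around $B_j$ in $B_{j+1}$ throughout. In that case $\tau_k\ge t_h$. So the probability that $\tau_k<t_h$ and at least $m/2$ scales are light is at most $(1-c^\ell)^{m/2}$.

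If $t_h\le T^\chi$, every scale that is not light has $2\mathcal N_j>\ell$. Markov's inequality now yields
$$\mathbb P(T^\chi-\tau_k>\epsilon_{k-m})\le C/\ell+\ell(1-c^\ell)^{m/2}.$$
Take $\ell$ large, then $m$ large, and use $\epsilon_{k-m}\le C2^m\epsilon_k$. ∎

## 3 Seeing the Incipient Infinite Cluster on a set

For $|x|>64$ and $k=k(x)$, let $a_x=\mathcal A_4(x;0,2^{k-1})$. This event is determined by $D_x\setminus\{x\}$, and
$$\nabla_xO_n\le O_k\,a_x\,\mathcal A_1(0;2^{k+3},2^n)\qquad(n\ge k+3).\tag{3.1}$$
For $|x|\le64$, put $a_x=1$. Define
$$J_S(x)=\int_0^\infty e^{-t}\|a_x\|_{S,t}^2\,dt,\qquad J(S)=\sum_{x\in S}J_S(x).$$
We will show that $J(S)$ and $\Sigma(S)$ are finite together. In the next two lemmas, $|x|>64$ and $k=k(x)$. Let $\mathsf{Piv}$ be the set of pivotal sites for $a_x$, and put $a_x^\sharp=a_x(1+\epsilon_k|\mathsf{Piv}|)$.

**Lemma 3.1 (Stability).** *We have $\|a_x^\sharp\|_{S,t}\le C\|a_x\|_{S,t}$. If $S\subset B(x,s)$ with $s\ge1$, then $J_S(x)\ge c\,\epsilon(s)\|a_x\|_S^2$.*

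**Proof.** In the notation of Lemma 2.6,
$$a_x|\mathsf{Piv}\cap R_i|\le\mathcal A_4(x;0,2^{i-2})\,\Pi_i\,\mathcal A_4(x;2^{i+1},2^{k-1}).$$
The three factors depend on disjoint sets. By (1.5), the product has seminorm at most $C\|a_x\|_{S,t}/\epsilon_i$. Summing over $i$ gives the first claim.

If $S\subset B(x,s)$, the same sum gives $\|a_x|\mathsf{Piv}\cap S|\|_S\le C\|a_x\|_S/\epsilon(s)$. Since $-\mathcal L\bar a_x\le\mathbb E(a_x|\mathsf{Piv}\cap S|\mid S)$,
$$\|a_x\|_S^2-\|a_x\|_{S,t}^2\le-t\,\mathbb E(\bar a_x\mathcal L\bar a_x)\le Ct\|a_x\|_S^2/\epsilon(s).$$
Integrate over $t\le c\epsilon(s)$. ∎

**Lemma 3.2 (From arms to pivotality).** *Let $D'_x=B(x,2^{k-3})$ and $e_x=\{\mathbb E(a_x\mid D_x')\ge\delta\}$. For $n\ge k+4$,*
$$\mathbb E(\nabla_xO_n\mid D_x'\cup B_{k-2})\ge c_\delta\,e_x\,\mathbb P(O_n\mid B_{k-2}).$$
*If $\delta$ is a small absolute constant, then $\|e_x\|_{W,t}\ge\frac12\|a_x\|_{W,t}$ for all $W\subset D_x'$ and all $t$.*

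**Proof.** Fix the sites of $D'_x\cup B_{k-2}$, and suppose that $e_x$ occurs. By separation of arms, with probability at least $\delta/2$ the site $x$ has four well-separated alternating arms to the boundary of $D_x$. Prolong the closed arms so that they meet after surrounding $B_k$ inside $B_{k+3}$. Prolong the open arms to open circuits in $B_k\setminus B_{k-1}$ and in $B_{k+4}\setminus B_{k+3}$. This costs a factor $c_\delta$.

Requiring also $O_k$ and $\mathcal A_1(0;2^{k+3},2^n)$ makes $x$ pivotal. By the FKG inequality for locally monotone events, this costs a factor no smaller than $\mathbb P(O_k\mid B_{k-2})\,\alpha_1(2^{k+3},2^n)\ge\mathbb P(O_n\mid B_{k-2})$.

For the last claim, note that $\mathbb E(a_x\mid D_x')\le e_x+\delta\mathcal A_4(x;0,2^{k-3})$. By (1.5), $\|a_x\|_{W,t}\le\|e_x\|_{W,t}+C\delta\|a_x\|_{W,t}$. ∎

**Proposition 3.3.** **(i)** *For finite $S$, we have $\mathbb EM_S^2\le e^{CJ(S)}$.*

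**(ii)** *Let $W\subset B(z,|z|/1000)$ with $|z|\ge1000$. Then $M_W\le C$ and $\operatorname{Var}M_W\asymp J(W)$. Moreover, under $\mathsf{IIC}$, the conditional mean of $M_W-1$ given $B(0,|z|/20)$ is at least $c_1\operatorname{Var}M_W$, for an absolute constant $c_1>0$.*

**Proof.** (i) For large $n$, let $h(t)=\|O_n\|_{S,t}^2$. By (1.4), (3.1) and (1.5),
$$-h'(t)=\tfrac14\sum_{x\in S}e^{-t}\|\nabla_xO_n\|_{S,t}^2\le Ch(t)\sum_{x\in S}e^{-t}\|a_x\|_{S,t}^2.$$
For $|x|\le64$, we used $\nabla_xO_n\le\mathcal A_1(0;64,2^n)$. Since $h(\infty)=\pi_n^2$, integration gives $h(0)/\pi_n^2\le e^{CJ(S)}$. Let $n\to\infty$.

(ii) For $x\in W$, we have $W\subset D_x'$ and $B(0,|z|/20)\subset B_{k(x)-2}$. Given a configuration $\zeta$ in $B(0,|z|/20)$, the conditional density of $\mathsf{IIC}$ on $W$ is
$$M_W^\zeta=\lim_n\mathbb P(O_n\mid W,\zeta)/\mathbb P(O_n\mid\zeta).$$
By Lemma 3.2, both $\nabla_xM_W$ and $\nabla_xM_W^\zeta$ are at least $c\,\mathbb E(e_x\mid W)$. By (1.4), both $\operatorname{Var}M_W$ and $\operatorname{Cov}(M_W,M_W^\zeta)$ are therefore at least $cJ(W)$. This covariance is the conditional mean in question.

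In the other direction, quasi-multiplicativity and (3.1) give $M_W\le C$ and $\nabla_xM_W\le C\,\mathbb E(a_x\mid W)$. Hence $\operatorname{Var}M_W\le CJ(W)$. ∎

**Lemma 3.4 (Choosing windows).** *If $J(S)=\infty$ and $0<\beta\le10^{-3}$, then there are $z_k\in B_{k+1}\setminus B_k$ such that the sets $W_k=S\cap B(z_k,\beta|z_k|)$ satisfy $\sum_k\operatorname{Var}M_{W_k}=\infty$. Furthermore, $J(S)=\infty$ if and only if $\Sigma(S)=\infty$.*

**Proof.** For large $k$, cover $B_{k+1}\setminus B_k$ by $C_\beta$ balls $B(z,\beta|z|/2)$ centred in it. Let $x$ lie in such a ball, and let $W=S\cap B(z,\beta|z|)$. The sets $W$ and $S$ agree on $B(x,\beta|z|/2)$, so (1.5) gives $\|a_x\|_{W,t}\ge c_\beta\|a_x\|_{S,t}$. By Proposition 3.3(ii), the best choice of $z$ has
$$\operatorname{Var}M_{W_k}\ge c_\beta\sum_{x\in S\cap(B_{k+1}\setminus B_k)}J_S(x).$$
This proves the first claim. Since $W_k\subset S_k$, it also shows that $J(S)=\infty$ implies $\Sigma(S)=\infty$. The converse follows from Proposition 3.3(i) and $\sum_kJ(S_k)\le3J(S)$. ∎

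## 4 $\mathsf{FETIC}$ is singular to $\mathsf{IIC}$ when the series diverges

### 4.1 The skeleton of the argument

A small window at distance $2^k$ can typically advance or delay $\tau$ only by about $\epsilon_k$. The connections inside the window change on a much longer time scale, so this shift hardly biases what is seen there. Under $\mathsf{IIC}$, by contrast, $M_W-1$ has mean exactly $\operatorname{Var}M_W$.

**Proposition 4.1 (Windows are nearly unbiased).** *$\mathsf{FETIC}$ stochastically dominates $\mathbb P$. For every $\delta>0$ there is $\beta\in(0,10^{-3})$ such that, if $W\subset B(z,\beta|z|)$ and $|z|\ge1/\beta$, then*
$$\mathsf{FETIC}(M_W)-1\le\delta\operatorname{Var}M_W.$$

**Proof of Theorem 1.3(a), assuming Proposition 4.1.** Fix $\delta$, take the corresponding $\beta$, and take the sets $W_k$ of Lemma 3.4. Keep only large $k$, in one residue class modulo $10$ along which the variances still have infinite sum. Summing over these $k\le K$, define
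$$Z=\sum(M_{W_k}-1),\qquad \sigma^2=\sum\operatorname{Var}M_{W_k}.$$
Then $Z$ is an increasing function of the sites of $S$, and $\sigma^2\to\infty$ as $K\to\infty$.

Under $\mathsf{IIC}$, Proposition 3.3(ii) shows that $Z$ is at least $c_1\sigma^2$ plus a centred martingale of variance at most $C\sigma^2$. Thus $\mathsf{IIC}(Z\ge c_1\sigma^2/2)\to1$.

Under $\mathbb P$, the variable $Z$ is centred with variance $\sigma^2$. Couple $\omega\sim\mathbb P$ and $\omega^*\sim\mathsf{FETIC}$ so that $\omega\le\omega^*$. Then $Z(\omega^*)-Z(\omega)$ is nonnegative, with mean at most $\delta\sigma^2$. The inequalities of Markov and Chebyshev give
$$\limsup_{K\to\infty}\mathsf{FETIC}(Z\ge c_1\sigma^2/2)\le4\delta/c_1.$$

So for each $h$ there is an increasing event $E_h$, determined by $S$, with $\mathsf{IIC}(E_h^c)\le2^{-h}$ and $\mathbb P(E_h)\le\mathsf{FETIC}(E_h)\le2^{-h}$. The event $\liminf_hE_h$ has the required properties. ∎

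### 4.2 The influence of a site on the waiting time

Suppose that the dynamics is killed at rate $V(\omega_t)$, where $V\ge0$ is a nonzero function of finitely many sites. Let $T$ be the killing time, and let $u(\omega)=\mathbb E_\omega T$ be its mean when $\omega_0=\omega$. Then $(V-\mathcal L)u=1$. By reversibility,
$$\mathbb E\int_0^Tf(\omega_t)\,dt=\mathbb E(fu).\tag{4.1}$$
Hence $\omega_T$ has density $Vu=1+\mathcal Lu$.

Take $V=O_n/\epsilon_n$, and write $T_n=\theta_{n,\xi}$, $u_n$ and
$$N_n=Vu_n=1+\mathcal Lu_n$$
for the killing time, its mean and this density. We have $\tau_n\le T_n\le T^{\chi_n}$, so Proposition 2.7 gives $T_n\to\tau$ in probability. No site is updated at time $\tau$. Hence $N_n\,d\mathbb P$ converges weakly to $\mathsf{FETIC}$.

The function $u_n$ is decreasing, so $v_x=-\nabla_xu_n$ is nonnegative. By (1.4),
$$\mathbb E(fN_n)-\mathbb Ef=\tfrac14\sum_x\mathbb E(v_x\nabla_xf).\tag{4.2}$$

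Fix $x$ with $|x|>64$ and $k=k(x)\le n-3$. Let $T^-$ and $u^-$ correspond to the smaller rate $V^-=\chi_{n,x}/\epsilon_n$. Put $b=a_xO_k$ and
$$\Gamma_x=b\Big(1+u^-+\tfrac12\sum_{y:\,b(\omega^y)=0}u^-(\omega^y)\Big),\qquad H_x=O_k\Big(1+\frac{u^-}{\epsilon_k}+\tfrac12\sum_{y:\,\omega^y\notin O_k}u^-(\omega^y)\Big).$$
Neither $u^-$ nor $H_x$ depends on $D_x$, while $a_x^\sharp$ depends only on $D_x$. Splitting the sum in $\Gamma_x$ into $y\in D_x$ and $y\in B_k$ gives
$$\Gamma_x\le Ca_x^\sharp H_x.\tag{4.3}$$

**Lemma 4.2 (Influence bound).** $v_x\le(1-\mathcal L+V^-)^{-1}\Gamma_x\le G\Gamma_x$.

**Proof.** Use superscripts $1$ and $0$ for values with $x$ open and closed. Apply $\nabla_x$ to both expressions for $N_n$:
$$(1-\mathcal L)v_x=\nabla_xN_n=u_n^1\nabla_xV-V^0v_x.\tag{4.4}$$
We have $V^-\le V^0$, and $\nabla_xV=0$ on $\{b=0\}$ by (3.1). So $(1-\mathcal L+V^-)v_x\le0$ on $\{b=0\}$. Also $v_x\le u_n^0\le u^-$ everywhere.

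Next, $(1-\mathcal L+V^-)(bu^-)\le\Gamma_x$. Indeed, the left side is nonpositive on $\{b=0\}$, and it equals $\Gamma_x$ on $\{b=1\}$ because $(V^--\mathcal L)u^-=1$. Therefore $h=(1-\mathcal L+V^-)^{-1}\Gamma_x$ satisfies $h\ge bu^-$.

It follows that $v_x-h\le0$ on $\{b=1\}$, and that $(1-\mathcal L+V^-)(v_x-h)\le0$ on $\{b=0\}$. All these functions depend on finitely many sites, so $v_x-h$ cannot have a positive maximum. The second inequality of the lemma holds because $V^-\ge0$. ∎

**Proof of Proposition 4.1.** Domination follows from (4.2).

Let $P_t^-$ be the semigroup killed at rate $V^-$. Since $V^-$ does not depend on $D_x$, Lemma 4.2 and (4.3) give
$$v_x\le C\int_0^\infty e^{-t}\,(P_ta_x^\sharp)\,(P_t^-H_x)\,dt,\tag{4.5}$$
and the two factors are independent under $\mathbb P$.

By symmetry of $P_t^-$, we have $\mathbb E(P_t^-H_x)=\mathbb E(H_x\phi)$, where $\phi(\omega)=\mathbb P_\omega(T^->t)$. By (4.1), the three terms of $H_x$ give
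$$\mathbb E(H_x\phi)=\mathbb E\Big((O_k\phi)(\omega_0)+\frac1{\epsilon_k}\int_0^{T^-}(O_k\phi)(\omega_s)\,ds+\sum_s\phi(\omega_s)\Big),$$
where the sum is over entrances into $O_k$ before $T^-$. The Markov property bounds this by $\mathbb E(\mathcal N_k;\,T^--\tau_k>t)$. By Proposition 2.7, it is at most $w(t/\epsilon_k)$, for a universal bounded function $w$ that decreases to zero.

Now let $x\in W$, so that $W\subset D_x$. Use $\nabla_xM_W\le C\,\mathbb E(a_x\mid W)$, then (4.5), Cauchy–Schwarz and Lemma 3.1. For any $L>0$, we get
$$\mathbb E(v_x\nabla_xM_W)\le C\int_0^\infty e^{-t}w(t/\epsilon_k)\|a_x\|_{W,t}^2\,dt\le CL\epsilon_k\|a_x\|_W^2+Cw(L)J_W(x).$$
By (1.2) and Lemma 3.1 with $s=2\beta|z|$, the first term is at most $CL\beta^\eta J_W(x)$. Sum over $x$ in (4.2), let $n\to\infty$, and apply Proposition 3.3(ii):
$$\mathsf{FETIC}(M_W)-1\le C\big(L\beta^\eta+w(L)\big)\operatorname{Var}M_W.$$
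Choose $L$ large, and then $\beta$ small. ∎

## 5 $\mathsf{FETIC}$ is equivalent to $\mathsf{IIC}$ when the series converges

For a finite set $S$, put
$$q(S)=\sup_{n\ge-5}\|N_{n+3}\|_{S\cap B_n}\in[1,2^{|S|/2}].$$
We will show that $q(S)^2\le1+CJ(S)q(S)^2$. This bounds $q(S)$ as soon as $J(S)$ is small.

### 5.1 Attempts, seen on $S$

Define $U_{j,\ell}=\epsilon_j^{-1}O_j\,\mathbb E_\omega\theta_{j,\ell}$, which depends only on $B_j$. Reversing time on $[0,t]$ shows that
$$\mathbb EU_{j,\ell}=\epsilon_j^{-1}\int_0^\infty\mathbb P(\omega_t\in O_j,\ y_j(t)<\ell)\,dt=\ell.$$

In the setting of Proposition 2.5, let $\phi_{j,\ell}=\mathbb E_\omega(\theta_{j,\ell}\mathcal B_{j,\ell})/\mathbb E_\omega\theta_{j,\ell}\in[0,1]$. Since $\theta_{j,\ell}$ is $\mathcal F_j$-measurable, $\mathbb E(\phi_{j,\ell}\mid B_j)$ obeys the same bound as $\mathbb P(\mathcal B_{j,\ell}\mid\mathcal F_j)$. Since $\epsilon_j/\epsilon_k\le C\ell$,
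$$\epsilon_k^{-1}O_k\,\mathbb E_\omega T\le C\sum_{j,\ell}\ell\,U_{j,\ell}\,\phi_{j,\ell}.\tag{5.1}$$

**Lemma 5.1.** *Let $\vartheta=3+1/\eta$. For $\ell\ge1$, the quantity $\Phi(\ell)=\sup_j\|U_{j,\ell}\|_S$ is at most $C\ell^\vartheta q(S)$.*

**Proof.** Let $\Psi=\sum_\ell\ell^{-\vartheta-1}\Phi(\ell)$, summed over $\ell=1,2,4,\dots$. We have $1\le\Psi<\infty$, because $\ell\le\Phi(\ell)\le2^{|S|/2}\ell$. We first show that, if $\lambda\ge1$ and $\psi\in[0,1]$ does not depend on $B_{n-1}$, then
$$\|U_{n,\lambda}\psi\|_S\le C\lambda^\vartheta(\mathbb E\psi)^{1/4}\Psi.\tag{5.2}$$

For $n\le0$ this is clear, since $U_{n,\lambda}=\lambda$. Otherwise, apply (5.1) with $T=\theta_{n,\lambda}$, $\chi=\chi_n$ and $k=\max\{-2,\,n-\lceil\eta^{-1}\log_2\lambda\rceil\}$. Then $\epsilon_k/\epsilon_n\le C\lambda^{1/\eta}$. By (1.6) and Cauchy–Schwarz,
$$\|U_{n,\lambda}\psi\|_S\le C\lambda^{1/\eta}(\mathbb E\psi)^{1/4}\sum_{j,\ell}\ell\,\|U_{j,\ell}\|_S\,\|\mathbb E(\phi_{j,\ell}\mid B_j)\|_\infty^{1/4}.$$
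If $k>-2$, then $\lambda\Lambda_k/\Lambda_n\le C$, and the sum is at most $C\Psi$. If $k=-2$, then only $j=-5$ occurs and $U_{j,\ell}=\ell$. Taking $p=12$ then bounds the sum by $C\lambda^3$. This proves (5.2).

With $\psi=1$, we get $\Phi(\lambda)\le C\lambda^\vartheta\Psi$. Hence $\Psi\le2\Phi(\ell_0)+C\Psi/\ell_0$ for every $\ell_0\ge1$. Fix an absolute constant $\ell_0$ for which this gives $\Psi\le4\Phi(\ell_0)$.

We now use an extension argument like that in [HPS15, Section 4.2]. Given $\delta\in(0,1)$, let $\psi$ be the conditional probability, given $B_n$, that some open crossing of $B_n\setminus B_{n-1}$ is not connected outside $B_{n-1}$ to distance $(1+\delta)2^n$. The half-plane three-arm bound gives $\mathbb E\psi\le C\delta$. By RSW and FKG,
$$O_n\le C_\delta\,\mathbb P(O_{n+3}\mid B_n)+\psi.$$
When $\delta2^n<1$, we take $\psi=0$ instead, and the inequality still holds.

Since $y_{n+3}\le Cy_n$, we have $T_{n+3}\ge\theta_{n,\ell_0}$ whenever $\xi>C\ell_0$. Consequently
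$$\mathbb P(O_{n+3}\mid B_n)\,U_{n,\ell_0}\le C\,\mathbb E(N_{n+3}\mid B_n).$$
Together with (5.2), these bounds give $\Psi\le4\Phi(\ell_0)\le C_\delta q(S)+C\delta^{1/4}\Psi$. For small $\delta$, we conclude that $\Psi\le Cq(S)$. ∎

**Lemma 5.2.** *We have $\|H_x\|_S\le Cq(S)$, uniformly in $x$ and $n$.*

**Proof.** The first term of $H_x$ is at most one. For the second, combine (5.1) for $T^-$ with (1.6) and Lemma 5.1.

For the third, apply (5.1) at scale $i-2$, in the configurations $\omega^y$ with $y\in R_i$. These flips do not affect $O_{i-2}$ or $U_{j,\ell}$. So the shell $R_i$ contributes at most $C\sum_{j,\ell}\ell\,U_{j,\ell}Z_{i,j,\ell}$, where
$$Z_{i,j,\ell}=\epsilon_i\,\mathcal A_1(0;2^{i+1},2^k)\,X,\qquad X=\sum_{y\in R_i}\mathcal P_y\,\phi_{j,\ell}(\omega^y).$$
The event $\mathcal P_y$ does not depend on $y$, so $\mathbb E(X\mid B_j)=\mathbb E(\Pi_i\phi_{j,\ell}\mid B_j)$. Also $X^2\le\Pi_i^{3/2}X^{1/2}$. Two applications of Cauchy–Schwarz, together with Lemma 2.6, give
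$$\mathbb E(Z_{i,j,\ell}^2\mid B_j)\le C\alpha_1(2^{i+1},2^k)^{1/2}\,\mathbb E(\phi_{j,\ell}\mid B_j)^{1/4}\le C_p2^{-\eta(k-i)/2}\ell^{-p/4}.$$
Apply (1.6) and Lemma 5.1, and sum over $i,j,\ell$. ∎

### 5.2 A square-integrable density

**Proposition 5.3.** *If $S$ is finite and disjoint from $B(0,64)$, then $q(S)^2\le1+CJ(S)q(S)^2$.*

**Proof.** Fix $n$ and put $S'=S\cap B_{n-3}$. In this proof, bars denote conditioning on $S'$. Since $\bar N_n-1=\mathcal L\bar u_n$, (1.4) gives
$$\|N_n\|_{S'}^2-1=\mathbb E(N_n\mathcal L\bar u_n)=\tfrac14\sum_{x\in S'}\mathbb E(\bar v_x\nabla_xN_n).$$

Fix $x\in S'$ and let $g=G\bar\Gamma_x$. Lemma 4.2 gives $0\le\bar v_x\le g$, and (4.4) gives $\nabla_xN_n\le bN_n^1$. Neither $b$ nor $g$ depends on the state of $x$. So
$$\mathbb E(\bar v_x\nabla_xN_n)\le2\,\mathbb E(bgN_n)=2\,\mathbb E(bg)+2\,\mathbb E\big(u_n\mathcal L(bg)\big).$$
On $\{b=1\}$, we have $\mathcal L(bg)\le\mathcal Lg=g-\bar\Gamma_x\le g$. On $\{b=0\}$, we have $\mathcal L(bg)=\frac12\sum_y(bg)(\omega^y)$. Use $0\le u_n\le u^-$, and exchange $\omega$ with $\omega^y$ in the last sum. This bounds the right side above by
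$$2\,\mathbb E(g\Gamma_x)=2\int_0^\infty e^{-t}\|\Gamma_x\|_{S',t}^2\,dt.$$
By (4.3), Lemma 3.1 and Lemma 5.2, we have $\|\Gamma_x\|_{S',t}\le Cq(S)\|a_x\|_{S,t}$. Sum over $x$, and take the supremum over $n$. ∎

### 5.3 Positivity of the densities

**Lemma 5.4 (Finite changes).** *Let $\mathbb Q$ be $\mathsf{FETIC}$ or $\mathsf{IIC}$. Then $\mathbb Q$-almost surely every ball is surrounded by an open circuit. If $\mathbb Q(E)=0$, then $\mathbb Q$-almost surely no change of finitely many sites produces an element of $E\cap\{0\leftrightarrow\infty\}$.*

**Proof.** Both laws dominate $\mathbb P$, by Proposition 4.1 and by FKG respectively. This gives the circuits.

Under $\mathsf{IIC}$, condition on a given circuit around the origin being open, and on its exterior. The interior is then critical percolation conditioned to join the origin to the circuit. Every interior configuration that does so has positive probability, which proves the second claim for $\mathsf{IIC}$.

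For $\mathsf{FETIC}$, fix a ball $B$ about the origin and a configuration $\zeta$ in $B$. Suppose that, with positive probability, putting $\zeta$ into $\omega_\tau$ gives an element of $E\cap\{0\leftrightarrow\infty\}$. At time $\tau$, the origin is joined to an open circuit around $B$. No site is updated at $\tau$, so the circuit and the joining path are open during some interval $[\tau',\tau]$ with $0<\tau'<\tau$. Hence the circuit is not connected to infinity during $[\tau',\tau)$.

Now resample the trajectories in $B$. With positive conditional probability, the new process keeps the origin closed until $\tau'$ and equals $\zeta$ in $B$ at time $\tau$. Its first exceptional time is then $\tau$, and its configuration at that time lies in $E$. So $\mathsf{FETIC}(E)>0$. There are countably many pairs $(B,\zeta)$, so the claim follows. ∎

**Proof of Theorem 1.3(b).** By Lemma 3.4, $J(S)<\infty$. Proposition 3.3(i) and martingale convergence give an $L^2$ density for $\mathsf{IIC}_S$.

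For large $m$, Proposition 5.3 shows that $q(S')^2\le2$ for every finite $S'\subset S\setminus B_m$. Letting $n\to\infty$, we see that the density of $\mathsf{FETIC}_{S'}$ has squared $L^2$ norm at most $2$. Restoring the sites of $S\cap B_m$ multiplies a density by at most $2^{|B_m|}$. Hence $\mathsf{FETIC}_S$ also has an $L^2$ density.

Call a configuration on $S$ *passable* if opening all sites outside $S$ makes the origin percolate. Let $\mathbb Q$ be either of the two laws. Then $\mathbb Q_S$ is carried by the passable configurations. It remains to show that $\mathbb Q_S(E)>0$ for every set $E$ of passable configurations with $\mathbb P_S(E)>0$.

By Kolmogorov's zero-one law and $\mathbb Q_S\ll\mathbb P_S$, for $\mathbb Q$-almost every $\omega$ there is $\zeta\in E$ that agrees with $\omega$ on $S$ outside some ball. Take an $\omega$-open circuit around this ball and the origin. Put $\zeta$ on $S$, and open all sites outside $S$ that the circuit encloses. This is a finite change. Afterwards the circuit is still connected to infinity, and the origin is joined to it because $\zeta$ is passable. Lemma 5.4 now gives $\mathbb Q_S(E)>0$. ∎

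## 6 Chains of balls, cusps and finite sets

**Proof of Corollary 1.4.** We begin with two general bounds. If $B(x,s)\subset S$, with $|x|>64$ and $1\le s\le|x|/8$, then Lemma 3.1 and (1.5) give
$$J_S(x)\ge J_{B(x,s)}(x)\ge c\,\epsilon(s)\alpha_4(s)\alpha_4(s,|x|)^2=c\,s^{-2}\alpha_4(s,|x|)^2.\tag{6.1}$$
Conversely, suppose that $S_k$ is covered by balls $B(v,s)$ with $|v|\asymp2^k$ and $s\le|v|/4$. Bound the Fourier weight of $M_{S_k}$ on sets meeting each ball, as in Lemma 2.1. A ball can matter for $O_n$ only if it has four arms, and the inner and outer one-arm events cancel the normalization $\pi_n$. So
$$\operatorname{Var}M_{S_k}\le C\sum_v\|\mathcal A_4(v;s,|v|/4)\|_S^2.\tag{6.2}$$

(i) The annulus $B(z_k,2^{k-2})\setminus B(z_k,s_k)$ misses $S$. The corresponding term of (6.2) is therefore $\alpha_4(s_k,2^{k-2})^2$, and each ball meets at most four of the sets $S_j$. Summing (6.1) over $x\in B(z_k,s_k/2)$ gives a matching lower bound for $J(S)$. Apply Lemma 3.4 and Theorem 1.3.

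(ii) By monotonicity in $S$, we may assume $a>0$. At distance $2^k$, the cusp has width of order $s=2^kk^{-a}$. By [SW01], $\alpha_4(r,R)=(r/R)^{5/4+o(1)}$ as $R/r\to\infty$. By (6.1), this scale contributes to $J(S)$ at least
$$c\,(2^k/s)\,\alpha_4(s,2^k)^2=k^{-3a/2+o(1)}.$$

For the upper bound, take $g$, $A$ and $d=\delta r$ from the proof of Lemma 2.1, applied to $\mathcal A_4(v;r,Lr)$ with $Lr\le|v|/4$. Only $O(Lr/s)$ balls of radius $s$ are needed to cover $S\cap A$. Hence
$$\|\mathcal A_4(v;r,Lr)\|_S^2\le\|g\|_S^2\le(\mathbb Eg)^2+\delta+C(Lr/s)\,\alpha_4(s,d/2).$$
Choose $\delta$ small in terms of $L$. By (1.1), the right side is then at most $C\alpha_4(r,Lr)^2$, with $C$ independent of $L$, once $r/s$ is large in terms of $L$. Multiplying over annuli, and then taking $L$ large, gives
$$\|\mathcal A_4(v;s,|v|/4)\|_S^2\le(s/2^k)^{5/2+o(1)}.$$
The sum in (6.2) has $O(2^k/s)$ terms, so $\operatorname{Var}M_{S_k}\le k^{-3a/2+o(1)}$. Apply Lemma 3.4 and Theorem 1.3. ∎

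**Proof of Corollary 1.5.** The first claim is Proposition 4.1 for $W=\{x\}$.

For the second, let $f$ be an increasing function of a set $W$ of $m$ sites. Taking $f=\omega(x)$ in (4.2) shows that $\frac14\mathbb Ev_x\to\mathsf{FETIC}(x\text{ open})-\frac12$. For general $f$, (4.2) therefore gives
$$\mathsf{FETIC}(f)-\mathbb Ef\le\sum_{x\in W}\|\nabla_xf\|_\infty\big(\mathsf{FETIC}(x\text{ open})-\tfrac12\big).$$
Every nonnegative function $g$ of $m$ sites satisfies $Gg\ge c_m\|g\|_\infty$. So (1.4) gives
$$\mathsf{IIC}(f)-\mathbb Ef=\operatorname{Cov}(f,M_W)\ge c_m\sum_{x\in W}\|\nabla_xf\|_\infty\big(\mathsf{IIC}(x\text{ open})-\tfrac12\big).$$
By the first claim, $\mathsf{IIC}(f)\ge\mathsf{FETIC}(f)$ when all sites of $W$ are far enough from the origin. ∎

## References

Statement numbers in [HPS15] and [TV23] refer to the arXiv versions.

- **[DSV09]** M. Damron, A. Sapozhnikov and B. Vágvölgyi. Relations between invasion percolation and critical percolation in two dimensions. *Ann. Probab.* 37 (2009), 2297–2331.
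- **[GPS10]** C. Garban, G. Pete and O. Schramm. The Fourier spectrum of critical percolation. *Acta Math.* 205 (2010), 19–104.
- **[HäPS97]** O. Häggström, Y. Peres and J. E. Steif. Dynamical percolation. *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997), 497–528.
- **[HPS15]** A. Hammond, G. Pete and O. Schramm. Local time on the exceptional set of dynamical percolation and the incipient infinite cluster. *Ann. Probab.* 43 (2015), 2949–3005. arXiv:1208.3826.
- **[Kes86]** H. Kesten. The incipient infinite cluster in two-dimensional percolation. *Probab. Theory Related Fields* 73 (1986), 369–394.
- **[Kes87]** H. Kesten. Scaling relations for 2D-percolation. *Comm. Math. Phys.* 109 (1987), 109–156.
- **[Nol08]** P. Nolin. Near-critical percolation in two dimensions. *Electron. J. Probab.* 13 (2008), 1562–1623.
- **[SSG11]** O. Schramm and S. Smirnov, with an appendix by C. Garban. On the scaling limits of planar percolation. *Ann. Probab.* 39 (2011), 1768–1814.
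- **[SS10]** O. Schramm and J. E. Steif. Quantitative noise sensitivity and exceptional times for percolation. *Ann. of Math.* 171 (2010), 619–672.
- **[SW01]** S. Smirnov and W. Werner. Critical exponents for two-dimensional percolation. *Math. Res. Lett.* 8 (2001), 729–744.
- **[TV23]** V. Tassion and H. Vanneuville. Noise sensitivity of percolation via differential inequalities. *Proc. London Math. Soc.* 126 (2023). arXiv:2011.04572.
- **[Wer09]** W. Werner. Lectures on two-dimensional critical percolation. In *Statistical Mechanics*, IAS/Park City Math. Ser. 16, Amer. Math. Soc., 2009, 297–360.
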